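# A short proof of Jóźwikowski's second-order conditions for abnormal minimizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jóźwikowski showed that a strictly abnormal sub-Riemannian minimizer can be cut into finitely many pieces on which the second variation has a finite quadratic value function with a monotonicity property. We give a short, self-contained proof that uses neither the Agrachev–Sarychev index theorem nor an open mapping theorem. In dimension $n$, rank $k$ and corank $r$, it lowers the number of pieces from $r(n-r-k+1)$ to $n-k$. We also show that the bounded-variation clause of the original statement needs a qualification, and we prove it on every interval where it can hold.

## 1. Introduction

### Setting

We use the framework of [J]. Let $X_1,\dots,X_k$ be smooth, pointwise independent vector fields on $\mathbb R^n$, declared orthonormal. Put $U=L^\infty([0,T],\mathbb R^k)$, and let $U[\alpha,\beta]$ be the subspace of controls vanishing outside $[\alpha,\beta]$.

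Fix an initial point and a control $u\in U$ with trajectory $q$. Let $q_v$ be the solution of
$$\dot q_v=\sum_i(u_i+v_i)X_i(q_v)$$
from the same initial point. Define the variations $b_1$, $b_2$ and $\mathbf b$ by
$$q_{sv}(t)=q(t)+s\,b_1(t,v)+s^2b_2(t,v)+o(s^2),\qquad \mathbf b(t,v)=\Big(b_1(t,v),\int_0^t u\cdot v\Big)\in\mathbb R^{n+1}.$$
In [J] these are $b^{(1)}$, $b^{(2)}$ and $(b^{(1)},c^{(1)})$. For $v\in U[\alpha,\beta]$ they agree with the variations of the system started at $q(\alpha)$ at time $\alpha$.

The curve $q$ is a *minimizer* if $u$ minimizes $\frac12\int_0^T|u|^2$ among controls with the same endpoints. It is *strictly abnormal of corank* $r\ge1$ if $\mathbf b(T,U)=V\times\mathbb R$ with $V\subset\mathbb R^n$ of codimension $r$. A *Pontryagin covector* is a nowhere vanishing solution of
$$\dot\varphi=-\varphi\sum_iu_i\,DX_i(q)$$
such that $\varphi(t)X_i(q(t))=0$ for all $i$ and $t$.

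### The result

**Theorem.** *Let $q$ be a strictly abnormal minimizer. There is a Pontryagin covector $\varphi$ with $\varphi(t)b_1(t,v)=0$ for all $t$ and $v$, and a partition $0=\tau_0<\dots<\tau_m=T$ with $m\le n-k$, for which the following holds.*

*Let $[\alpha,\beta]\subset(\tau_j,\tau_{j+1})$, and let $R_t=\mathbf b(t,U[\alpha,\beta])$ be the reachable space. There are symmetric bilinear forms $\Phi_t$ on $\mathbb R^{n+1}$, $t\in[\alpha,\beta]$, with these properties.*

**(A)** *For every $\xi\in R_t$,*
$$-\Phi_t[\xi,\xi]=\inf\{\varphi(t)b_2(t,v):\ v\in U[\alpha,\beta],\ \mathbf b(t,v)=\xi\}.$$

**(B)** *For every $v\in U[\alpha,\beta]$, the function*
$$t\longmapsto\varphi(t)b_2(t,v)+\Phi_t[\mathbf b(t,v),\mathbf b(t,v)]$$
*is nonnegative and nondecreasing on $[\alpha,\beta]$.*

**(C)** *The map $t\mapsto\Phi_t$ is differentiable almost everywhere. Moreover:*

1. *For all $v,w\in U[\alpha,\beta]$, the function $\Phi_t[\mathbf b(t,v),\mathbf b(t,w)]$ has bounded variation on all of $[\alpha,\beta]$.*
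2. *The matrix of $\Phi_t$ has bounded variation on every compact interval on which the nondecreasing function $\dim R_t$ is constant.*
3. *The matrix of $\Phi_t$ has bounded variation on every interval on which some family satisfying (A) is bounded.*

### Previous work

This is the main theorem of Jóźwikowski [J, Theorem 3.3], which is stated there with $m\le r(n-r-k+1)$. That statement also asserts that the matrix of $\Phi_t$ has bounded variation on $[\alpha,\beta]$, without qualification. Read literally, this assertion is false: (A) can force $\Phi_t$ to be unbounded just after a jump of $\dim R_t$. The blow-up at $t=\alpha$ is already visible in the Martinet example of [J], and Section 4 shows that it can also occur at interior times. By (C3), our family has bounded variation wherever (A) allows it.

The proof in [J] is the only one I know. It imports two results. One is the index theorem of Agrachev and Sarychev [AS], whose usual proof constructs a regular zero of a vector-valued quadratic map and deduces a second-order open mapping theorem (see [R, Appendix B]). The other is the calculus of adapted coordinates [JS]. The proof then subdivides the curve twice, once for the index and once for controllability to zero. Separate arguments give a Bellman inequality, finiteness of the infimum, and its quadratic character. Recent work of Boarotto [B] obtains regularity and short-time minimality under an additional strong Legendre hypothesis, which we do not assume.

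### What is new

The proof below works with one quadratic form, the *bordered Hessian* of the end-point map, and has three steps.

1. The second derivative test for a penalty function bounds its index by $n-1$.
2. One subdivision, at the jumps of this index, makes the second variation nonnegative up to a quadratic end-point term.
3. The function in (B) is then $\|\Pi_tv\|^2$ for an increasing family of orthogonal projections $\Pi_t$. This identity gives finiteness, the quadratic character and monotonicity together.

The bound on the number of pieces also improves, since $1\le r\le n-k$ and
$$r(n-r-k+1)=(n-k)+(r-1)(n-k-r).$$

The individual tools have a history. Penalization on finite-dimensional subspaces, followed by compactness of the set of multipliers, is Arutyunov's method [A1]. Index bounds like Lemma 1 are known in abstract optimization (see [AK, A2]), and I claim no novelty for its statement. Splitting off a maximal negative subspace is classical index theory [H]. The infimum in (A) is a "required supply" in the sense of Willems [W]; see also Molinari [M] on quadratic value functions. No result from these works is assumed below.

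## 2. Two facts about the end-point map

Put
$$F(v)=q_v(T)-q(T),\qquad e(v)=\tfrac12\int_0^T\big(|u+v|^2-|u|^2\big).$$
By smooth dependence of ODE solutions on parameters, $F$ is smooth near $0$ on every finite-dimensional subspace of $U$. Write
$$L=DF(0),\qquad \mathbf L=(L,De(0))=\mathbf b(T,\cdot),\qquad v^t=v\,1_{[0,t]}.$$

Let $G_t$ be the flow of the reference control from time $0$ to time $t$. Then $P_t=G_T\circ G_t^{-1}$ is its flow from $t$ to $T$, defined near $q(t)$. Put $A_t=DP_t(q(t))$.

The variational equations have bounded coefficients. Hence $b_1(t,v)$, $b_2(t,v)$ and the first two derivatives of $G_t$ at $q(0)$ are Lipschitz in $t$. By the chain rule, so are $A_t$, $A_t^{-1}$ and $D^2P_t(q(t))$. We have $\dot A_t=-A_t\sum_iu_iDX_i(q)$, and variation of constants gives
$$Lv^t=A_tb_1(t,v)=\int_0^t\sum_i v_i(s)\,A_sX_i(q(s))\,ds.\tag{1}$$

**Rank.** Let $t<T$. Concentrating $v$ near a time $s$ in (1), and using that subspaces of $\mathbb R^n$ are closed, we get
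$$A_sX_i(q(s))\in L(U[t,T])\qquad\text{for all } s\in[t,T].\tag{2}$$
So $L$ has rank at least $k$ on $U[t,T]$. In particular $r\le n-k$.

**Causality.** We have
$$D^2F(0)[v,w]=0\qquad\text{if } v\in U[0,t],\quad Lv=0,\quad w\in U[t,T].\tag{3}$$
Indeed, $F(sv+\sigma w)$ is a smooth function of the pair $(q_{sv}(t),\sigma)$, and $b_1(t,v)=0$ by (1). Its $s$-derivative at $s=0$ therefore vanishes for all small $\sigma$. Differentiating in $\sigma$ gives (3).

## 3. Proof of the theorem

The *index* of a quadratic form is the supremum of the dimensions of the subspaces on which it is negative definite. On a finite-dimensional space, an upper bound on the index passes to limits of forms, because negative definiteness on a given subspace is an open condition.

For $\lambda\in\mathbb R^n$, define the second variation and the bordered Hessian by
$$Q_\lambda(v)=\tfrac12\lambda\cdot D^2F(0)[v,v],\qquad H_\lambda(v,p)=Q_\lambda(v)+p\cdot Lv,\qquad (v,p)\in U\times\mathbb R^n.$$

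### Step 1. The multiplier

**Lemma 1.** *There is a unit vector $\lambda$ such that $\lambda\cdot L=0$ and $H_\lambda$ has index at most $n-1$.*

*Proof.* By strict abnormality there is $h\in U$ with $Lh=0$ and $De(0)h=-1$. For a finite-dimensional subspace $E\subset U$ containing $h$, let $\Lambda_E$ be the set of unit vectors $\lambda$ such that $\lambda\cdot L=0$ on $E$ and $H_\lambda$ has index at most $n-1$ on $E\times\mathbb R^n$. These sets are compact, and $\Lambda_{E+E'}\subset\Lambda_E\cap\Lambda_{E'}$. A point common to all of them proves the lemma, so it suffices to show that each is nonempty.

Give $E$ a Euclidean norm, and fix a small closed ball about $0$ on which $F$ is smooth. For $\varepsilon>0$, let $x_\varepsilon$ minimize over this ball the function
$$f_\varepsilon(x)=|F(x)|+g_\varepsilon(x),\qquad\text{where}\quad g_\varepsilon(x)=\varepsilon e(x)+|x|^4.$$
Since $f_\varepsilon(sh)=-\varepsilon s+O(s^2)$, the minimum is negative. Hence
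$$|x_\varepsilon|^4<-\varepsilon\, e(x_\varepsilon).$$
This has two consequences. First, $x_\varepsilon\to0$ as $\varepsilon\to0$, so $Dg_\varepsilon(x_\varepsilon)$ and $D^2g_\varepsilon(x_\varepsilon)$ tend to $0$. Second, $e(x_\varepsilon)<0$, so $F(x_\varepsilon)\ne0$ because $q$ is a minimizer. Thus for small $\varepsilon$ the point $x_\varepsilon$ is interior, and $f_\varepsilon$ is smooth near it.

Put $\lambda_\varepsilon=F(x_\varepsilon)/|F(x_\varepsilon)|$, and pass to a sequence $\varepsilon\to0$ along which $\lambda_\varepsilon\to\lambda$. In the limit, $Df_\varepsilon(x_\varepsilon)=0$ gives $\lambda\cdot L=0$ on $E$.

Let $L_\varepsilon:E\to\mathbb R^n$ be $DF(x_\varepsilon)$ followed by the orthogonal projection onto $\lambda_\varepsilon^\perp$. It has rank at most $n-1$, and $L_\varepsilon\to L|_E$ because $L(E)\subset\lambda^\perp$. The second derivative test reads
$$0\le\tfrac12D^2f_\varepsilon(x_\varepsilon)[v,v]=Q^\varepsilon(v)+\frac{|L_\varepsilon v|^2}{2|F(x_\varepsilon)|},$$
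where
$$Q^\varepsilon(v)=\tfrac12\big(\lambda_\varepsilon\cdot D^2F(x_\varepsilon)+D^2g_\varepsilon(x_\varepsilon)\big)[v,v].$$
So the form $Q^\varepsilon(v)+p\cdot L_\varepsilon v$ is nonnegative on $\ker L_\varepsilon\times\mathbb R^n$, a subspace of codimension at most $n-1$ in $E\times\mathbb R^n$. Its index is therefore at most $n-1$. These forms converge to $H_\lambda$, so $\lambda\in\Lambda_E$. ∎

Fix this $\lambda$, write $Q=Q_\lambda$ and $H=H_\lambda$, and set
$$\varphi(t)y=\lambda\cdot A_ty.$$
Since $A_t$ is invertible, $\varphi$ vanishes nowhere. It is a Pontryagin covector by (2) and the equation for $\dot A_t$. By (1), $\varphi(t)b_1(t,v)=\lambda\cdot Lv^t=0$.

### Step 2. The partition

For $0\le t<T$, let $N(t)$ be the index of $H$ on $U[t,T]\times\mathbb R^n$. This function is nonincreasing, and
$$k\le N(t)\le n-1.$$
The upper bound is Lemma 1. For the lower bound, (2) gives a $k$-dimensional subspace of $U[t,T]$ on which $L$ is injective. On it, $H(v,-CLv)=Q(v)-C|Lv|^2$ is negative definite for large $C$.

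The level sets of $N$ are therefore at most $n-k$ intervals. Let $\tau_0<\dots<\tau_m$ be their endpoints. From now on fix $[\alpha,\beta]\subset(\tau_j,\tau_{j+1})$, so that $N(\alpha)=N(\beta)$.

**Lemma 2.** *There is a constant $C$ such that $Q(v)+C|Lv|^2\ge0$ for all $v\in U[\alpha,\beta]$.*

*Proof.* Choose a subspace $Z\subset U[\beta,T]\times\mathbb R^n$ of dimension $N(\beta)$ on which $H$ is negative definite. For $v\in U[\alpha,\beta]$ there is a unique decomposition
$$(v,0)=z(v)+z',\qquad z(v)\in Z,\quad z'\text{ is $H$-orthogonal to }Z.$$
We have $H(z')\ge0$. Otherwise $H$ would be negative definite on $Z\oplus\mathbb Rz'$, which would give $N(\alpha)>N(\beta)$. Hence
$$Q(v)=H(z(v))+H(z')\ge H(z(v)).$$
If $Lv=0$, then $(v,0)$ is $H$-orthogonal to $Z$ by (3), so $z(v)=0$. Thus the linear map $v\mapsto z(v)$ factors through $L$. It follows that $H(z(v))$ is a quadratic form in the finite-dimensional variable $Lv$, and so is at least $-C|Lv|^2$ for some $C$. ∎

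### Step 3. The value function

By Lemma 2, the formula
$$\|v\|^2=Q(v)+C|Lv|^2$$
defines a positive semidefinite inner product on $U[\alpha,\beta]$. Factor out the null vectors and complete to obtain a Hilbert space. We use the same symbol for a control and its image in this space.

For $t\in[\alpha,\beta]$, let $\Pi_t$ be the orthogonal projection onto the closure of
$$K_t=U[\alpha,t]\cap\ker\mathbf L.$$
On the space $Y_t=\mathbf L(U[\alpha,t])$, define
$$W_t(\eta)=\inf\{Q(v):\ v\in U[\alpha,t],\ \mathbf Lv=\eta\}.$$

**Lemma 3.** *$W_t$ is a finite quadratic form on $Y_t$, and for every $v\in U[\alpha,\beta]$,*
$$Q(v^t)-W_t(\mathbf Lv^t)=\|\Pi_tv\|^2.\tag{4}$$

*Proof.* The competitors for $W_t(\mathbf Lv^t)$ are the controls $v^t-w$ with $w\in K_t$. They all have the same image under $L$, so
$$Q(v^t)-W_t(\mathbf Lv^t)=\|v^t\|^2-\inf_{w\in K_t}\|v^t-w\|^2=\|\Pi_tv^t\|^2.$$
By (3), $v-v^t$ is orthogonal to $K_t$. Hence $\Pi_tv^t=\Pi_tv$, which proves (4). If $\rho:Y_t\to U[\alpha,t]$ is a linear right inverse of $\mathbf L$, then $W_t(\eta)=Q(\rho\eta)-\|\Pi_t\rho\eta\|^2$, which is a quadratic form in $\eta$. ∎

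### Conclusion

Extend $W_t$ to $\mathbb R^{n+1}$ by composing it with the Euclidean orthogonal projection onto $Y_t$. For $\xi=(y,c)\in\mathbb R^n\times\mathbb R$, put
$$\mathbf A_t\xi=(A_ty,c),\qquad S_t(\xi)=\tfrac12\lambda\cdot D^2P_t(q(t))[y,y].$$
Expanding the identity $F(sv^t)=P_t(q_{sv}(t))-q(T)$ to second order in $s$ gives
$$\mathbf Lv^t=\mathbf A_t\mathbf b(t,v),\qquad Q(v^t)=\varphi(t)b_2(t,v)+S_t(\mathbf b(t,v)).\tag{5}$$
Define the symmetric bilinear form $\Phi_t$ by
$$\Phi_t[\xi,\xi]=S_t(\xi)-W_t(\mathbf A_t\xi).\tag{6}$$

**Proof of (A).** By (5), $Y_t=\mathbf A_tR_t$, and the infimum in (A) equals $W_t(\mathbf A_t\xi)-S_t(\xi)$.

**Proof of (B).** By (4), (5) and (6), the function in (B) equals $\|\Pi_tv\|^2$. It is nonnegative, and it is nondecreasing because $K_t$ increases with $t$.

**Proof of (C).** By (B), $\Phi_t[\mathbf b(t,v),\mathbf b(t,v)]$ is a bounded monotone function minus a Lipschitz function. Polarization gives (C1).

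The spaces $Y_t$ increase with $t$, and $\dim Y_t=\dim R_t$. So $[\alpha,\beta]$ splits into finitely many intervals, possibly single points, on which $Y_t$ is constant. On each of them $W_t(\eta)$ is nonincreasing in $t$ for every $\eta$, since it is an infimum over a growing set. By polarization, the matrix of $W_t$ is differentiable almost everywhere, and it has bounded variation on every interval on which it is bounded. Since $S_t$ and $\mathbf A_t$ are Lipschitz, (6) shows that $\Phi_t$ is differentiable almost everywhere and has bounded variation on those same intervals.

It remains to check that $W_t$ is bounded in cases (C2) and (C3). In (C2), $W_t(\eta)$ lies between its values at the two endpoints. In (C3), let $\widetilde\Phi_t$ be a bounded family satisfying (A). For $\eta\in Y_t$ and $\xi=\mathbf A_t^{-1}\eta$, we have $W_t(\eta)=S_t(\xi)-\widetilde\Phi_t[\xi,\xi]$. This is $O(|\eta|^2)$ uniformly in $t$. The theorem is proved. ∎

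## 4. Why the qualification in (C) is necessary

This section is not used in the proof. Let $\kappa:\mathbb R\to[0,1]$ be smooth and not identically zero on $[0,\frac12]$. On $\mathbb R^3$ take the bracket-generating frame
$$X_1=\partial_x,\qquad X_2=(1+x\kappa(y))\,\partial_y+x^2\partial_z,$$
with $T=\frac12$, $u=(0,1)$ and $q(t)=(0,t,0)$.

**The curve is a minimizer.** The argument is of the type used by Liu and Sussmann [LS]. Consider a curve with the same endpoints, unit-speed control $w$ and length $\ell\le\frac12$. Put
$$\delta=\int_0^\ell(1-w_2),\qquad I=\int_0^\ell|x|.$$
We have $\max x^2\le2I$ because $|\dot x|\le1$, and $\int x^2w_2=0$ because $z(\ell)=0$. Therefore
$$I^2\le\ell\int x^2=\ell\int x^2(1-w_2)\le2\ell I\delta\le I\delta.$$
So $I\le\delta$, and $T=y(\ell)\le\ell-\delta+I\le\ell$. Thus $q$ minimizes length. Since it has constant speed, it minimizes energy.

**Its variations.** For $v\in U[\alpha,\beta]$ and $t\ge\alpha$, put $a(t)=\int_\alpha^tv_1$. Direct expansion gives
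$$\mathbf b(t,v)=\Big(a(t),\ \int_\alpha^t(v_2+\kappa a),\ 0,\ \int_\alpha^tv_2\Big),\qquad dz\big(b_2(t,v)\big)=\int_\alpha^ta^2.$$
If $\kappa\not\equiv0$ on $(\alpha,t)$, then $R_t=\mathbb R^2\times\{0\}\times\mathbb R$. Taking $[\alpha,t]=[0,T]$ shows that $q$ is strictly abnormal of corank $1$. Both our bound and that of [J] equal $1$, so no interior partition point is allowed.

The Pontryagin covectors are $\mu\,dz$ with constant $\mu\neq0$. For $\mu<0$ and $t>\alpha$, the infimum in (A) at $\xi=0$ is $-\infty$. So (A) requires $\mu>0$.

Now take $\xi=(0,0,0,1)$. The constraint $\mathbf b(t,v)=\xi$ forces $\int_\alpha^t\kappa a=-1$. By the Cauchy–Schwarz inequality, every family satisfying (A) obeys
$$-\Phi_t[\xi,\xi]\ \ge\ \mu\Big/\!\int_\alpha^t\kappa^2$$
whenever the denominator is positive.

If $\kappa\equiv1$, the right side tends to infinity as $t\downarrow\alpha$, for every choice of $\alpha<\beta$. If $\kappa$ vanishes exactly on $(-\infty,\frac14]$ and $\alpha<\frac14<\beta$, it tends to infinity as $t\downarrow\frac14$. So (A) can rule out bounded variation of the matrix of $\Phi_t$, both at the initial time and at an interior jump of $\dim R_t$.
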